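# A short proof of Kulkarni's theorem on Ext groups between Weyl modules for $\mathrm{GL}_n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kulkarni determined all Ext groups between two integral Weyl modules for $\mathrm{GL}_n$ whose highest weights differ by a root. We give a short proof of his theorem. A vanishing result, proved by induction on $n$, reduces the problem to finding one integer, and one commutator of matrix units finds it. No straightening of tableaux is needed.

## INTRODUCTION

Let $K_\lambda$ denote the Weyl module of highest weight $\lambda$ for the group scheme $\mathrm{GL}_n$ over $\mathbf Z$, and let $\rho$ be half the sum of the positive roots. The main theorem of [Kulkarni2] (Theorem 2.1, there and here) concerns dominant weights $\lambda,\mu$ for which $\mu-\lambda$ is a positive root $\alpha$. It says that $\mathrm{Ext}^1(K_\lambda,K_\mu)$ is cyclic of order $\langle\lambda+\rho,\alpha^\vee\rangle+1$ and that all the other Ext groups are zero. We prove this for all $n$ and all such weights. The second result of that paper, on exterior powers, is independent of the first and already has a short proof. It is not treated here.

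We first recall the earlier work. The case of hooks is due to [Maliakas]. For any reductive group, [Andersen] computes the Ext groups between neighboring Weyl modules over the $p$-adic integers, which requires $p$ to be at least the Coxeter number. For arbitrary $\lambda\ne\mu$, [AK] computes the alternating product of the orders of the Ext groups, but not the individual groups. Further integral calculations for hooks can be found in [MS].

The only proof of the full theorem known to us is Kulkarni's. It uses the Skew Representative Theorem of [Kulkarni1], row and column removal, conjugate symmetry of Ext groups, and three lemmas that identify certain maps between Hom groups as products of hook lengths. Proving those lemmas occupies Section 3 of his paper. It involves solving a linear system indexed by tableaux and a long straightening calculation.

We keep two of Kulkarni's ideas: to use the Pieri filtration of $K_\nu\otimes F_n$, where $F_n$ is the natural module and $\nu$ is the common part of $\lambda$ and $\mu$, and to reduce to a map between two infinite cyclic groups. The new step is an isomorphism
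$$\mathrm{Ext}^i_{\mathrm{GL}_n}(K_\nu\otimes F_n,K_\mu)\simeq \mathrm{Ext}^i_{\mathrm{GL}_m}(K_\nu\otimes F_m,K_\mu),$$
valid when $\mu$ has exactly $m<n$ rows. Alternating it with determinant twists shows that these groups are $\mathbf Z$ for $i=0$ and zero otherwise, without writing down a generator. This isomorphism is *not* the restriction map. When $m=n-1$, restriction differs from it by precisely the integer in the theorem.

The ingredients of the isomorphism are familiar. Proposition 1.1(i) is the usual stability of Ext groups under change of rank; compare [Green, 6.5] and [Kulkarni2, Proposition 1.1]. Proposition 1.1(ii) is a form of the adjunction between tensoring with the natural module and restriction, a pair of functors studied for example in [HY]. The connection between branching and tensoring with $F_m^*$, seen in Proposition 1.2, is a theme of [BK]. Both propositions are proved below. The operator in the final calculation is of Casimir type. Its counterpart for symmetric groups, a Jucys–Murphy element, is used in [EM] to describe homomorphisms that move one box.

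## 1. BACKGROUND AND NOTATION

We work over $\mathbf Z$, with modules that are free of finite rank. We write $\mathrm{Hom}_n$ and $\mathrm{Ext}^i_n$ for Hom and Ext in the category of all rational $\mathrm{GL}_n$-modules. The module $F_n$ has basis $e_1,\dots,e_n$, of weights $\epsilon_1,\dots,\epsilon_n$. The matrix units $E_{ab}$ in the Lie algebra act by $E_{ab}e_c=\delta_{bc}e_a$. Weights are ordered by dominance, and $V_\gamma$ is the $\gamma$-weight space of $V$.

The module $K_\lambda=K_\lambda(F_n)$ is the lattice in the simple rational representation of highest weight $\lambda$ spanned by the vectors $\prod_{a>b}E_{ab}^{(k_{ab})}v$. Here $v$ is a highest weight vector, $E^{(k)}=E^k/k!$, and the factors are taken in any fixed order [Jantzen, II.1.12 and II.8.3]. Tensoring with a power of the determinant preserves Ext groups and adds the same integer to every coordinate of a highest weight. We call this *twisting*.

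**Divided powers and filtrations.** For $\gamma\in\mathbf Z_{\ge0}^n$ let $D_\gamma=D_{\gamma_1}F_n\otimes\cdots\otimes D_{\gamma_n}F_n$, a tensor product of divided powers. We use two standard facts.

**(D)** *For every polynomial module $V$, evaluation at $e_1^{(\gamma_1)}\otimes\cdots\otimes e_n^{(\gamma_n)}$ identifies $\mathrm{Hom}_n(D_\gamma,V)$ with $V_\gamma$, and $\mathrm{Ext}^i_n(D_\gamma,V)=0$ for $i>0$.*

This is [AB2, Section 2], combined with Donkin's theorem that Ext over a Schur algebra agrees with rational Ext ([Donkin]; see [Kulkarni1] for the integral form).

**(P)** *Let $\nu$ be a partition with at most $n$ rows. Then $K_\nu\otimes F_n$ has a filtration whose factors are the $K_{\nu+\epsilon_a}$ with $\nu+\epsilon_a$ dominant, each occurring once, with $a$ increasing from bottom to top. The module $D_\nu$ has a filtration with top factor $K_\nu$ whose other factors are of the form $K_\gamma$ with $\gamma>\nu$.*

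These are the characteristic-free rules of Pieri and Young; see [AB1, Section 3].

Descending induction on $\nu$ and the horseshoe lemma give the following consequence of (D) and (P). Explicit resolutions are constructed in [AB2, Section 4].

**(R)** *$K_\nu$ has a finite resolution $P_\bullet$ with $P_0=D_\nu$ in which every other term is a direct sum of modules $D_\gamma$ with $\gamma>\nu$ a partition.*

Note that a partition $\gamma\ge\nu$ has no more rows than $\nu$.

**Change of rank.** Let $1\le m<n$ and embed $\mathrm{GL}_m$ in the upper left corner of $\mathrm{GL}_n$. For a polynomial $\mathrm{GL}_n$-module $V$ and $j=0,1$, put
$$V^j=\bigoplus_{(\gamma_{m+1},\dots,\gamma_n)=(j,0,\dots,0)}V_\gamma .$$
This is a polynomial $\mathrm{GL}_m$-module, and $V\mapsto V^j$ is exact. The functor $V\mapsto V^0$ amounts to replacing $F_n$ by $F_m$, and it commutes with tensor products. In particular $K_\gamma^0=K_\gamma(F_m)$, which is zero when $\gamma$ has more than $m$ rows [Green, 6.5].

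**PROPOSITION 1.1.** *Let $A$ be a $\mathrm{GL}_n$-module filtered by Weyl modules of partitions with at most $m$ rows, and let $V$ be polynomial. For all $i$ there are isomorphisms*

(i) $\mathrm{Ext}^i_n(A,V)\simeq\mathrm{Ext}^i_m(A^0,V^0)$,

(ii) $\mathrm{Ext}^i_n(A\otimes F_n,V)\simeq\mathrm{Ext}^i_m(A^0,V^1)$.

*For $i=0$ the first is restriction, and the second sends $\phi$ to the map $x\mapsto\phi(x\otimes e_{m+1})$.*

*Proof.* By (R) and the horseshoe lemma, $A$ has a resolution $P_\bullet$ by sums of modules $D_\gamma$ with $\gamma$ having at most $m$ rows. For such $\gamma$ we have $D_\gamma^0=D_\gamma(F_m)$ and $D_\gamma\otimes F_n=D_{\gamma+\epsilon_{m+1}}$. So by (D) the four Ext groups can be computed from the resolutions $P_\bullet$, $P_\bullet^0$ and $P_\bullet\otimes F_n$.

The two formulas in the statement define chain maps
$$\mathrm{Hom}_n(P_\bullet,V)\to\mathrm{Hom}_m(P_\bullet^0,V^0),\qquad \mathrm{Hom}_n(P_\bullet\otimes F_n,V)\to\mathrm{Hom}_m(P_\bullet^0,V^1).$$
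On a summand $D_\gamma$, (D) identifies these with the identity maps of $V_\gamma$ and of $V_{\gamma+\epsilon_{m+1}}$ respectively. Hence both are isomorphisms. ∎

**PROPOSITION 1.2.** *If the partition $\mu$ has exactly $m$ rows, then*
$$K_\mu^0\otimes F_m^*\longrightarrow K_\mu^1,\qquad y\otimes e_a^*\longmapsto E_{m+1,a}\,y,$$
*is an isomorphism of $\mathrm{GL}_m$-modules.*

*Proof.* The map is equivariant because $E_{m+1,a}=e_{m+1}\otimes e_a^*$ transforms under $\mathrm{GL}_m$ as $e_a^*$ does.

Order the factors of the spanning vectors $\prod E_{ab}^{(k_{ab})}v$ of $K_\mu$ so that those with $a>m$ stand on the left. The remaining factors carry $v$ into $K_\mu^0$. If $a>m$ is the largest first index that occurs, the $a$-th coordinate of the weight of the product is $\sum_b k_{ab}>0$. So a spanning vector of $K_\mu^1$ has just one factor on the left, and it is of the form $E_{m+1,b}$. Thus the map is onto.

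It remains to compare ranks. By the classical branching rule, the rank of $K_\mu^1$ is the sum of the ranks of the $K_{\mu-\epsilon_a}(F_m)$ over those $a\le m$ for which $\mu-\epsilon_a$ is a partition. By the classical Pieri rule, the rank of $K_\mu^0\otimes F_m^*$ is the same sum over those $a\le m$ for which $\mu-\epsilon_a$ is dominant for $\mathrm{GL}_m$. The two conditions agree because $\mu_m\ge1$. A surjection between free abelian groups of equal finite rank is an isomorphism. ∎

Now suppose that $\mu$ has exactly $m<n$ rows and that $\nu$ is a partition with at most $m$ rows. Combine Proposition 1.1(ii), Proposition 1.2, and the adjunction between $-\otimes F_m$ and $-\otimes F_m^*$ [Jantzen, I.4.4]. The result is
$$\mathrm{Ext}^i_n(K_\nu\otimes F_n,K_\mu)\simeq\mathrm{Ext}^i_m(K_\nu^0,K_\mu^0\otimes F_m^*)\simeq\mathrm{Ext}^i_m(K_\nu^0\otimes F_m,K_\mu^0).\tag{1}$$
For $i=0$, a map $\phi$ on the left corresponds to the map $\psi$ on the right for which
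$$\phi(x\otimes e_{m+1})=\sum_{a=1}^m E_{m+1,a}\,\psi(x\otimes e_a)\qquad(x\in K_\nu^0).\tag{2}$$

## 2. EXTENSIONS BETWEEN WEYL MODULES

**THEOREM 2.1** (Kulkarni). *Let $\lambda,\mu$ be dominant weights for $\mathrm{GL}_n$ with $\mu-\lambda=\alpha=\epsilon_r-\epsilon_s$, where $r<s$. Put*
$$h=\langle\lambda+\rho,\alpha^\vee\rangle+1=\lambda_r-\lambda_s+s-r+1 .$$
*Then $\mathrm{Ext}^1_n(K_\lambda,K_\mu)\simeq\mathbf Z/h\mathbf Z$, and $\mathrm{Ext}^i_n(K_\lambda,K_\mu)=0$ for $i\ne1$.*

*Proof.* Let $\nu=\lambda-\epsilon_s=\mu-\epsilon_r$. This weight is dominant, being the coordinatewise minimum of $\lambda$ and $\mu$. Twist so that $\nu_n=0$. If $s<n$, then $\lambda$ and $\mu$ are partitions with at most $n-1$ rows, and Proposition 1.1(i) lets us replace $n$ by $n-1$. Neither step changes $h$. Repeating them, we may assume that $s=n$ and $\nu_n=0$.

Put $m=n-1$. Since $\lambda_n=1$, both $\nu$ and $\mu$ have exactly $m$ rows, and
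$$h=\mu_r+m-r .$$

By (P) there is an exact sequence
$$0\to Q\to K_\nu\otimes F_n\to K_\lambda\to0\tag{3}$$
in which $Q$ is filtered by Weyl modules of partitions with $m$ rows. As $K_\lambda^0=0$, we have $Q^0=K_\nu^0\otimes F_m$. So Proposition 1.1(i) gives
$$\mathrm{Ext}^i_n(Q,K_\mu)\simeq\mathrm{Ext}^i_m(K_\nu^0\otimes F_m,K_\mu^0).$$
The following lemma computes these groups, and also those coming from the middle term of (3).

**LEMMA A.** *For any $n\geq 1$ and any dominant weights $\nu$ and $\mu=\nu+\epsilon_r$ of $\mathrm{GL}_n$, the group $\mathrm{Ext}^i_n(K_\nu\otimes F_n,K_\mu)$ is $\mathbf Z$ for $i=0$ and zero for $i>0$.*

Apply Lemma A to $\mathrm{GL}_n$ and to $\mathrm{GL}_m$. The long exact sequence of (3) then shows that $\mathrm{Ext}^i_n(K_\lambda,K_\mu)=0$ for $i\ge2$. It also shows that $\mathrm{Hom}_n(K_\lambda,K_\mu)$ and $\mathrm{Ext}^1_n(K_\lambda,K_\mu)$ are the kernel and the cokernel of the restriction map
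$$\mathrm{res}:\mathrm{Hom}_n(K_\nu\otimes F_n,K_\mu)\longrightarrow\mathrm{Hom}_m(K_\nu^0\otimes F_m,K_\mu^0),$$
whose source and target are both infinite cyclic.

**LEMMA B.** *The map $\mathrm{res}$ sends a generator to $\mu_r+m-r$ times a generator.*

Since $\mu_r+m-r=h>0$, the kernel is zero and the cokernel is $\mathbf Z/h\mathbf Z$. This proves the theorem, subject to the two lemmas, which are proved in Section 3. ∎

*Remarks.* (1) The proof exhibits a generator of $\mathrm{Ext}^1_n(K_\lambda,K_\mu)$ when $s=n$. It is the pushout of (3) along a generator of $\mathrm{Hom}_n(Q,K_\mu)$.

(2) Over a field of characteristic $p$, the universal coefficient theorem now gives the following. If $p$ divides $h$, then $\mathrm{Ext}^i(K_\lambda,K_\mu)$ is one-dimensional for $i=0,1$ and zero for larger $i$. Otherwise it is zero for all $i$.

(3) Kulkarni expressed the hope that the theorem holds as stated for every split reductive group over $\mathbf Z$. Some modification is necessary. In type $E_8$, take $\lambda=0$ and let $\mu$ be the highest root. The Weyl module $K_\mu$ stays simple modulo every prime (see [GGN]), so it is isomorphic to the dual Weyl module of the same highest weight. Hence every $\mathrm{Ext}^i(K_0,K_\mu)$ vanishes [AK, Proposition 2.1(a)], although $\langle\rho,\mu^\vee\rangle+1=30$.

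## 3. PROOFS OF LEMMAS A AND B

*Proof of Lemma A.* We use induction on $n$. Twist so that $\nu_n=0$.

Suppose first that $r=n$, which includes the case $n=1$. Let $P_\bullet$ be the resolution (R) of $K_\nu$. Every $\gamma$ occurring in it has $\gamma_n=0$, so $P_\bullet\otimes F_n$ resolves $K_\nu\otimes F_n$ by sums of the modules $D_{\gamma+\epsilon_n}$. By (D),
$$\mathrm{Hom}_n(D_{\gamma+\epsilon_n},K_\mu)=(K_\mu)_{\gamma+\epsilon_n}.$$
This is $\mathbf Z$ for $\gamma=\nu$. It is zero for $\gamma>\nu$, since then $\gamma+\epsilon_n>\mu$. So the complex $\mathrm{Hom}_n(P_\bullet\otimes F_n,K_\mu)$ is a single copy of $\mathbf Z$ in degree zero.

If $r<n$, then $\mu_n=0$, so $\mu$ has exactly $m$ rows for some $m$ with $r\le m<n$. The isomorphism (1) reduces the assertion to the same assertion for $\mathrm{GL}_m$. ∎

*Proof of Lemma B.* Recall that $n=m+1$. Let $\psi$ generate the target of $\mathrm{res}$, and let $\phi$ correspond to $\psi$ under (1). Then $\phi$ generates the source, and $\mathrm{res}(\phi)=c\,\psi$ for some integer $c$.

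Let $v\in K_\nu^0$ be the highest weight generator, and put $w_a=\psi(v\otimes e_a)$ for $1\le a\le m$. The vector $w_a$ has weight $\nu+\epsilon_a$, and
$$E_{bb'}w_a=\delta_{b'a}\,w_b\qquad(b<b'\le m).\tag{4}$$
The $w_a$ are not all zero, since $v$ generates $K_\nu^0$ and $\psi\ne0$. By (4), the first nonzero one is a highest weight vector of the simple module $K_\mu^0\otimes\mathbf Q$, so it has weight $\mu$. Therefore
$$w_a=0\ \text{ for } a<r,\qquad w_r\ne0 .$$

Now apply $E_{rn}$ to both sides of (2), with $x=v$. The operators $E_{rn}$ and $E_{nn}$ annihilate $V^0$ for every polynomial module $V$. So the left side becomes $\phi(v\otimes e_r)=c\,w_r$. On the right side, $[E_{rn},E_{na}]=E_{ra}-\delta_{ra}E_{nn}$ gives $E_{rn}E_{na}w_a=E_{ra}w_a$. Thus
$$c\,w_r=\sum_{a=1}^mE_{ra}w_a .$$
The terms with $a<r$ vanish, the term with $a=r$ is $\mu_rw_r$, and by (4) each of the $m-r$ terms with $a>r$ equals $w_r$. Hence $c=\mu_r+m-r$. ∎

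## REFERENCES

[AB1] K. Akin and D. A. Buchsbaum, Characteristic-free representation theory of the general linear group, *Adv. in Math.* **58** (1985), 149–200.

[AB2] K. Akin and D. A. Buchsbaum, Characteristic-free representation theory of the general linear group II: Homological considerations, *Adv. in Math.* **72** (1988), 171–210.

[Andersen] H. H. Andersen, A sum formula for tilting filtrations, *J. Pure Appl. Algebra* **152** (2000), 17–40.

[AK] H. H. Andersen and U. Kulkarni, Sum formulas for reductive algebraic groups, *Adv. in Math.* **217** (2008), 419–447; arXiv:math/0612768.

[BK] J. Brundan and A. S. Kleshchev, Some remarks on branching rules and tensor products for algebraic groups, *J. Algebra* **217** (1999), 335–351.

[Donkin] S. Donkin, On Schur algebras and related algebras I, *J. Algebra* **104** (1986), 310–328.

[EM] H. Ellers and J. Murray, Carter–Payne homomorphisms and branching rules for endomorphism rings of Specht modules, arXiv:0902.2291.

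[GGN] S. Garibaldi, R. M. Guralnick and D. K. Nakano, Globally irreducible Weyl modules, *J. Algebra* **477** (2017), 69–87.

[Green] J. A. Green, *Polynomial representations of* $\mathrm{GL}_n$, Lecture Notes in Mathematics **830**, Springer, 1980.

[HY] J. Hong and O. Yacobi, Polynomial representations and categorifications of Fock space, arXiv:1101.2456.

[Jantzen] J. C. Jantzen, *Representations of algebraic groups*, second edition, Mathematical Surveys and Monographs **107**, Amer. Math. Soc., 2003.

[Kulkarni1] U. Kulkarni, Skew Weyl modules for $\mathrm{GL}_n$ and degree reduction for Schur algebras, *J. Algebra* **224** (2000), 248–262.

[Kulkarni2] U. Kulkarni, On the Ext groups between Weyl modules for $\mathrm{GL}_n$, *J. Algebra* **304** (2006), 510–542; arXiv:math/0505370.

[Maliakas] M. Maliakas, Resolutions, homological dimensions, and extensions of hook representations, *Commun. Algebra* **19** (1991), 2195–2216.

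[MS] M. Maliakas and D.-D. Stergiopoulou, On extensions of hook Weyl modules, arXiv:2005.00578.
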